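\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}

\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\textbf{A Matrix Proof of the bi-Hamiltonian Property\\ of WDVV Equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two six-component hydrodynamic type systems that encode the WDVV
equations in dimension four. Pavlov and Vitolo showed by computer algebra that
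they are bi-Hamiltonian, with homogeneous operators of orders one and three. We
prove their theorem by hand. Both operators are expressed through the
commutator with the Lax matrix, and the Jacobi identity for their pencil then
follows from the Jacobi identity for matrices. For the antidiagonal metric the
same argument works in every dimension.
\end{abstract}

\section{Introduction}

The Witten--Dijkgraaf--Verlinde--Verlinde (WDVV) equations \cite{Dub} concern a
function $F(t^1,\dots,t^N)$ whose third derivatives
$\eta_{\alpha\beta}=F_{1\alpha\beta}$ form a constant invertible matrix. They
require the $N$ matrices
\begin{equation*}
(W_\alpha)^\gamma_\beta=\eta^{\gamma\nu}F_{\nu\alpha\beta}
\end{equation*}
to commute. Throughout, $N\geq3$, $\eta_{\alpha\beta}=\delta_{\alpha+\beta,N+1}$
and $x=t^2$. Up to quadratic terms, $F$ is then a fixed cubic polynomial plus a
function $f(t^2,\dots,t^N)$.

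For $N=3$ the equations become a three-component hydrodynamic type system. Its
first-order Hamiltonian operator was found in \cite{MF}, and a compatible
third-order one in \cite{FGMN}. Both are homogeneous in the sense of Dubrovin
and Novikov \cite{DN}.

For $N=4$ put $y=t^3$, $z=t^4$ and
$\mathbf a=(a^1,\dots,a^6)=(f_{xxx},f_{xxy},f_{xxz},f_{xyy},f_{xyz},f_{xzz})$.
Ferapontov and Mokhov \cite{FM} obtained the two systems
\begin{equation}\label{eq:sys}
\begin{aligned}
\mathbf a_y&=\mathbf v_x, &\qquad \mathbf v&=(a^2,a^4,a^5,f_{yyy},f_{yyz},f_{yzz}),\\
\mathbf a_z&=\mathbf w_x, & \mathbf w&=(a^3,a^5,a^6,f_{yyz},f_{yzz},f_{zzz}),
\end{aligned}
\end{equation}
in which
\begin{gather*}
f_{yyy}=\frac{2a^5+a^2a^4}{a^1},\qquad f_{yyz}=\frac{a^3a^4+a^6}{a^1},\qquad
f_{yzz}=\frac{2a^3a^5-a^2a^6}{a^1},\\
f_{zzz}=(a^5)^2-a^4a^6+a^3f_{yyz}-a^2f_{yzz}.
\end{gather*}
They also found a common Hamiltonian operator for them, namely
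\begin{equation}\label{eq:FM}
\hat A_1=\partial_xM+M^T\partial_x,\qquad
M\mathbf p=p_3\mathbf a+p_5\mathbf v+2p_6\mathbf w-(p_4,p_2,0,p_1,0,0).
\end{equation}
The main theorem of Pavlov and Vitolo \cite{PV} provides a compatible
third-order operator $\hat A_2$, together with its Hamiltonians, momentum and
nonlocal Casimirs. It is restated as Theorem~\ref{th:main} below. In \cite{PV}
a computer is used to extract the leading coefficient of $\hat A_2$ from the
Lax pair, to check that $\hat A_2$ is Hamiltonian, and to evaluate the Schouten
bracket $[\hat A_1,\hat A_2]$. The last step is regarded there as practically
out of reach of a hand calculation.

Further low-dimensional cases were computed in \cite{VV}. Two recent papers are
closest to ours. Opanasenko and Vitolo \cite{OV} construct a third-order
operator for generic $N$ and $\eta$ by viewing the WDVV equations as linear
line congruences. They leave as conjectures the existence of a compatible
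first-order operator and the commutativity of the flows. Lorenzoni, Opanasenko
and Vitolo \cite{LOV} expand the Schouten bracket of a general pair of
operators of orders one and three. After a long calculation they reduce
compatibility to algebraic equations, which then have to be verified in each
example.

The aim of this paper is a short and complete proof of the theorem of
\cite{PV}. It needs no computer, no flat coordinates and no structure theory of
homogeneous operators. The only result that we quote is the textbook form of
the Jacobi identity for a differential operator. The steps are as follows.
\begin{enumerate}
\item We take the matrix $U=W_2$ as the field variable and write both operators
by means of the commutator with $U$ (Section~\ref{sec:matrix}).
\item One calculation with traces shows that $\hat A_2+\mu\hat A_1$ is
Hamiltonian for all $\mu$ (Theorem~\ref{th:pencil}). This gives the Hamiltonian
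property of each operator and their compatibility at the same time.
\item We obtain the Hamiltonians, the Casimirs and the properties of the leading
coefficient in the same notation (Subsections~\ref{sec:ham} and~\ref{sec:metric}).
\item We put $N=4$ and read off the formulae of \cite{PV}
(Section~\ref{sec:six}).
\end{enumerate}

Several ingredients are borrowed. The factorised form of third-order operators
comes from \cite{Doyle,BP,PV}, and our Hamiltonians and Casimirs are matrix
versions of the general ones in \cite{PV,FPV2}. We claim no novelty for
$\hat A_2$ by itself: our trace form on skew-adjoint matrices is, up to a
factor, the metric on bivectors used in \cite{OV}. That a compatible
first-order operator is built from fluxes is a general result of \cite{LOV}.
The splitting of matrices used below is familiar from curved flats \cite{FP}.
Describing an operator through auxiliary variables is in the spirit of
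\cite{DS,Dorf}, and the dressing argument in Proposition~\ref{pr:lax} is
standard \cite{DS}. Our contribution is the description \eqref{eq:pencil} of
the pencil and the proof based on it.

\section{The WDVV Systems in Matrix Form}\label{sec:matrix}

Let $e_\alpha$ be the standard basis vectors and $E_{\alpha\beta}$ the matrix
units. The $\eta$-adjoint $X^\dagger=\eta X^T\eta$ of an $N\times N$ matrix is
its reflection in the antidiagonal. Put
\begin{equation*}
\fp=\{X: X^\dagger=X\},\qquad \fk=\{X: X^\dagger=-X\},\qquad
\la X,Y\ra=\tfrac12\tr XY .
\end{equation*}
Then $[\fp,\fp]\subset\fk$ and $[\fp,\fk]\subset\fp$. The form
$\la\cdot,\cdot\ra$ is nondegenerate on $\fp$ and on $\fk$, and it is
invariant: $\la[X,Y],Z\ra=\la X,[Y,Z]\ra$.

Let $\fm=\{X\in\fp: Xe_1=0\}$. Its orthogonal complement $\fm^\perp$ in $\fp$
consists of the matrices $\nu\in\fp$ that vanish outside the first row and the
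last column. For these $\nu e_1=\frac12(\tr\nu)e_1$, so
\begin{equation}\label{eq:null}
\nu\in\fm^\perp,\quad\tr\nu=0\quad\Longrightarrow\quad\nu\in\fm .
\end{equation}

\subsection{The Commutator Map}

For $f=0$ the matrices $W_\alpha$ are
\begin{equation*}
C_1=I,\qquad C_\alpha=E_{\alpha1}+E_{N,N+1-\alpha}\quad(1<\alpha<N),\qquad C_N=E_{N1}.
\end{equation*}
They commute, because $C_\alpha C_\beta=\eta_{\alpha\beta}E_{N1}$ for
$\alpha,\beta>1$. For any $f$ we have $W_\alpha\in\fp$ and
$W_\alpha e_1=e_\alpha$, that is, $W_\alpha\in C_\alpha+\fm$.

Our field variable is $U=W_2\in C_2+\fm$. We work on the open set where
$e_1,Ue_1,\dots,U^{N-1}e_1$ are linearly independent. This set is dense, since
it is given by a polynomial inequality and contains the cyclic permutation
matrix. The same example shows that a generic $U$ has distinct eigenvalues.

\begin{lemma}\label{le:psi}
The map $\psi\colon\fm\to\fk$, $\psi X=[U,X]$, is invertible. Hence so is its
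adjoint $\psi^*\colon\fk\to\fm^*=\fp/\fm^\perp$, $\psi^*K=[K,U]$.
\end{lemma}

\begin{proof}
If $X\in\fm$ commutes with $U$, then $XU^je_1=U^jXe_1=0$ for all $j$, so $X=0$.
Both spaces have dimension $N(N-1)/2$.
\end{proof}

Thus the equation $[U,W_\alpha]=0$ determines $W_\alpha$ as a function of $U$.
The equality of mixed derivatives of $F$ gives the \emph{WDVV systems}
\begin{equation}\label{eq:flows}
U_{t^\alpha}=(W_\alpha)_x,\qquad W_\alpha=C_\alpha+\psi^{-1}[C_\alpha,U].
\end{equation}

\subsection{The Two Operators}

Tangent vectors are elements of $\fm$, and covectors are elements of
$\fp/\fm^\perp$. We always represent a covector by a \emph{traceless} matrix
$\xi\in\fp$, which is possible because $E_{11}+E_{NN}\in\fm^\perp$. By
\eqref{eq:null}, the first column of $\xi$ depends only on the covector. Let
$W_\xi$ be the linear combination of the $W_\alpha$ with this first column, so
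that
\begin{equation}\label{eq:W}
[U,W_\xi]=0,\qquad W_\xi-\xi\in\fm .
\end{equation}
For a covector $\xi$ depending on $x$ we define
\begin{equation}\label{eq:ops}
K=(\psi^*)^{-1}\xi_x,\qquad
\hat A_1\xi=(W_\xi)_x+[U,K],\qquad
\hat A_2\xi=(\psi^{-1}K_x)_x .
\end{equation}
The definition of $K\in\fk$ means that $\xi_x+[U,K]\in\fm^\perp$.

\begin{proposition}\label{pr:ops}
The operators $\hat A_1$ and $\hat A_2$ take values in $\fm$ and are
skew-adjoint. They are homogeneous differential operators of orders $1$ and
$3$, with generically nondegenerate leading coefficients. For any covectors
$\xi$, $\zeta$,
\begin{equation}\label{eq:A1}
\la\zeta,\hat A_1\xi\ra=\la\zeta,(W_\xi-\tfrac12\xi)_x\ra
+\la W_\zeta-\tfrac12\zeta,\xi_x\ra .
\end{equation}
\end{proposition}

\begin{proof}
For $\hat A_2=\partial_x\psi^{-1}\partial_x(\psi^*)^{-1}\partial_x$ the claims
are evident. In $\hat A_1\xi=(W_\xi-\xi)_x+(\xi_x+[U,K])$ both summands lie in
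$\fm$, by \eqref{eq:W} and \eqref{eq:null}. Next, \eqref{eq:W} gives
\begin{equation*}
\la\zeta,[U,K]\ra=\la\zeta-W_\zeta,[U,K]\ra=\la W_\zeta-\zeta,\xi_x\ra .
\end{equation*}
This proves \eqref{eq:A1}, which shows that $\hat A_1$ is skew-adjoint and
homogeneous. Its leading coefficient is
$g_1\colon\xi\mapsto W_\xi+[U,(\psi^*)^{-1}\xi]$. If $U$ has distinct
eigenvalues, the kernel and the image of $[U,\cdot\,]$ meet only in $0$. Then
$g_1\xi=0$ forces the second summand to vanish, and this summand represents the
covector $-\xi$.
\end{proof}

\section{Hamiltonian Properties of the Pencil}

We write $\simeq$ for equality modulo total $x$-derivatives, and $\cyc$ for the
sum over cyclic permutations of the indices $1,2,3$. A skew-adjoint operator
$\hat A$ is Hamiltonian if and only if
\begin{equation}\label{eq:jacobi}
\cyc\la\xi_1,\dot A\xi_2\ra\simeq0
\end{equation}
for all covectors $\xi_1,\xi_2,\xi_3$. Here, in the term displayed, $\dot A$ is
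obtained by differentiating the coefficients of $\hat A$ along the flow
$\dot U=\hat A\xi_3$ (see \cite[Section~7.1]{Olver}). Up to a constant factor,
the left-hand side is the Schouten bracket $[\hat A,\hat A]$.

\subsection{The Jacobi Identity}

\begin{theorem}\label{th:pencil}
The operator $\hat A=\hat A_2+\mu\hat A_1$ is Hamiltonian for every constant
$\mu$. Equivalently,
$[\hat A_1,\hat A_1]=[\hat A_1,\hat A_2]=[\hat A_2,\hat A_2]=0$.
\end{theorem}

\begin{proof}
Put $Z=\psi^{-1}K_x+\mu W_\xi$. By \eqref{eq:W} and \eqref{eq:ops},
\begin{equation}\label{eq:pencil}
\hat A\xi=Z_x+\mu[U,K],\qquad K_x=[U,Z],\qquad
\xi_x+[U,K]\in\fm^\perp,\qquad Z-\mu\xi\in\fm .
\end{equation}
Let $K_i$, $Z_i$ correspond to $\xi_i$. Differentiating \eqref{eq:pencil} along
$\dot U$, with $\xi_2$ fixed, we get $\dot A\xi_2=\dot Z_{2,x}+\mu\nu$, where
\begin{equation*}
\nu=[\dot U,K_2]+[U,\dot K_2]\in\fm^\perp,\qquad \dot Z_2\in\fm,\qquad
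\dot K_{2,x}-[U,\dot Z_2]=[\dot U,Z_2].
\end{equation*}
So we may replace $-\xi_{1,x}$ by $[U,K_1]$ when it is paired with $\dot Z_2$,
and $\mu\xi_1$ by $Z_1$ when it is paired with $\nu$. Hence
\begin{align*}
\la\xi_1,\dot A\xi_2\ra
&\simeq\la[U,K_1],\dot Z_2\ra+\la Z_1,\nu\ra\\
&=-\la K_1,[U,\dot Z_2]\ra-\la K_{1,x},\dot K_2\ra+\la Z_1,[\dot U,K_2]\ra\\
&\simeq\la K_1,[\dot U,Z_2]\ra+\la Z_1,[\dot U,K_2]\ra
=-\la\dot U,[K_1,Z_2]+[Z_1,K_2]\ra .
\end{align*}
Now insert $\dot U=Z_{3,x}+\mu[U,K_3]$ and treat its two terms separately. We
use invariance, cyclic relabelling, the relation $K_{1,x}=[U,Z_1]$ and the
Jacobi identity for matrices:
\begin{align*}
\cyc\la Z_{3,x},[K_1,Z_2]+[Z_1,K_2]\ra
&=\cyc\la K_1,[Z_2,Z_3]_x\ra\\
&\simeq-\cyc\la U,[Z_1,[Z_2,Z_3]]\ra=0,\\[1ex]
\cyc\la[U,K_3],[K_1,Z_2]+[Z_1,K_2]\ra
&=\cyc\la U,[K_2,[K_3,Z_1]]+[K_3,[Z_1,K_2]]\ra\\
&=-\cyc\la[U,Z_1],[K_2,K_3]\ra\\
&=-\partial_x\la K_1,[K_2,K_3]\ra\simeq0 .
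\end{align*}
This proves \eqref{eq:jacobi}.
\end{proof}

\subsection{Hamiltonians, Momentum and Nonlocal Casimirs}\label{sec:ham}

The Hamiltonians for $\hat A_2$ are local in a potential $B\in\fm$, defined by
$U=C_2+B_x$. Since $\delta/\delta B=-\partial_x\,\delta/\delta U$, the
$\hat A_2$-flow of a functional $\mathbf H$ of $B$ is, as in \cite{PV},
\begin{equation}\label{eq:Bflow}
B_t=-\psi^{-1}\partial_x(\psi^*)^{-1}\frac{\delta\mathbf H}{\delta B}.
\end{equation}

\begin{proposition}\label{pr:ham}
For $\alpha\geq2$, the system \eqref{eq:flows} is the $\hat A_1$-flow of
$\int\la C_\alpha,U\ra\,dx$ and the $\hat A_2$-flow of
\begin{equation*}
\mathbf H_\alpha=-\int\big\la\tfrac12[C_2,B]+\tfrac13[B_x,B],\,[C_\alpha,B]\big\ra\,dx .
\end{equation*}
In particular, $\mathbf H_2$ is the momentum. For each constant $L\in\fk$, the
functional $\mathbf S_L=\int\la L,[C_2+\frac12B_x,B]\ra\,dx$ is a Casimir of
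$\hat A_2$.
\end{proposition}

\begin{proof}
The covector $\xi=C_\alpha$ is constant and traceless, so $K=0$ and
$\hat A_1C_\alpha=(W_\alpha)_x$. For $\hat A_2$ it suffices to show that
\begin{equation}\label{eq:grad}
\frac{\delta\mathbf H_\alpha}{\delta B}=-\psi^*[C_\alpha,B],\qquad
\frac{\delta\mathbf S_L}{\delta B}=\psi^*L .
\end{equation}
Indeed, \eqref{eq:Bflow} then becomes
$B_t=\psi^{-1}[C_\alpha,U]=W_\alpha-C_\alpha$ and $B_t=0$, respectively.

The second formula is one integration by parts. For the first, let
$X=\delta B$. The bilinear form $\la[C_2,\cdot\,],[C_\alpha,\cdot\,]\ra$ is
symmetric, because $C_2$ and $C_\alpha$ commute. The trilinear form
$\tau(X,Y,Z)=\la[X,Y],[C_\alpha,Z]\ra$ is skew in $X,Y$, and its cyclic sum is
zero by the Jacobi identity. Therefore
\begin{equation*}
\delta\,\tau(B_x,B,B)\simeq2\tau(B_x,X,B)-\tau(X,B,B_x)-\tau(B,B_x,X)=3\tau(B_x,X,B).
\end{equation*}
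Altogether $\delta\mathbf H_\alpha=-\int\la[U,X],[C_\alpha,B]\ra\,dx$, as
required.
\end{proof}

\begin{corollary}\label{co:all}
For every $N\geq3$ the systems \eqref{eq:flows} are bi-Hamiltonian with respect
to the local operators $\hat A_1$, $\hat A_2$, and they commute.
\end{corollary}

\begin{proof}
Only commutativity remains. The $\hat A_1$-bracket of two of the Hamiltonians
is $\int\la C_\alpha,(W_\beta)_x\ra\,dx=0$.
\end{proof}

\subsection{The Monge Metric}\label{sec:metric}

The theorem of \cite{PV} makes two more assertions about the leading
coefficient of $\hat A_2$. They are not needed for the bi-Hamiltonian property,
and we prove them here for completeness.

Choose a basis $X_i$ of $\fm$ and write $U=C_2+a^iX_i$. A comma denotes
differentiation with respect to the $a^i$. Then
$A_2^{ij}=\partial_x(g^{ij}\partial_x+c^{ij}_ka^k_x)\partial_x$, where
$g=(g_{ij})=\psi^*\psi$ and $c_k=\psi^{-1}((\psi^*)^{-1})_{,k}$. Since
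$gc_kg=-\psi^*_{,k}\psi$, we have
\begin{equation}\label{eq:gc}
g_{ij}=\la[U,X_i],[U,X_j]\ra,\qquad
c_{ijk}:=g_{iq}g_{jp}c^{pq}_k=\la[U,X_i],[X_j,X_k]\ra .
\end{equation}

\begin{proposition}\label{pr:potemin}
The coefficients \eqref{eq:gc} solve the Potemin system
\begin{equation*}
c_{ijk}=\tfrac13(g_{ik,j}-g_{ij,k}),\qquad g_{ij,k}+g_{jk,i}+g_{ki,j}=0,\qquad
c_{ijk,l}=-g^{pq}c_{pil}c_{qjk}.
\end{equation*}
The second equation says that $g$ is a Monge metric \textup{\cite{FPV1}}.
\end{proposition}

\begin{proof}
The tensor $c_{ijk}$ is skew in $j,k$, its cyclic sum vanishes, and
$g_{ij,k}=-c_{ijk}-c_{jik}$. This gives the first two equations. The matrices
$[U,X_p]$ form a basis of $\fk$ with Gram matrix $g$, so both sides of the
third equation equal $\la[X_l,X_i],[X_j,X_k]\ra$.
\end{proof}

In \cite{PV} the metric is extracted from the Lax equation
$\Psi_x=\lambda U\Psi$, written there with the components of $\Psi$ in reverse
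order. Let $U$ have distinct, possibly complex, eigenvalues $u^1,\dots,u^N$.
Every eigenvector has nonzero last component, since otherwise it would be
$\eta$-orthogonal to all the $U^je_1$. Solving order by order, we find for each
$k$ unique series
\begin{equation*}
r_k=\lambda u^k+\sum_{j\geq0}\lambda^{-j}h_{jk},\qquad
\chi_k=\sum_{j\geq0}\lambda^{-j}\chi_{jk},
\end{equation*}
such that $\chi_k\exp\int r_k\,dx$ is a formal solution and the last component
of $\chi_k$ is $1$. The density $h_{jk}$ has degree $j+1$ in $x$-derivatives.
Define symmetric forms $G_k$, $Q_k$ on $\fm$ by
\begin{equation*}
h_{1k}\simeq-\tfrac12G_k(U_x,U_x),\qquad h_{3k}\simeq Q_k(U_{xx},U_{xx})+\cdots,
\end{equation*}
where the omitted terms are of the types $U_{xx}U_x^2$ and $U_x^4$.

\begin{proposition}\label{pr:lax}
Let $\kappa^1,\dots,\kappa^N$ be pairwise distinct constants. Then
$\kappa^kG_k$ is nondegenerate, and
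\begin{equation}\label{eq:recon}
g^{-1}=2g_1(\kappa^kQ_k)(\kappa^kG_k)^{-1},
\end{equation}
where $g_1$ is the leading coefficient of $\hat A_1$.
\end{proposition}

\begin{proof}
Let $T$ be the matrix with columns $\chi_k$, so that
$R=\operatorname{diag}(r_k)=\lambda T^{-1}UT-T^{-1}T_x$. Fix $k$ and put
$\Pi=TE_{kk}T^{-1}=\sum_j\lambda^{-j}\Pi_j$ and $\Pi^\pm=\Pi\pm\Pi^\dagger$.
With $\Theta=T^{-1}\delta T$ we have
$\delta R=\lambda T^{-1}\delta U\,T+[R,\Theta]-\Theta_x$. Hence
$\delta r_k\simeq\lambda\la\Pi^+,\delta U\ra$, and the variational derivative
of $\int h_{jk}\,dx$ is $\Pi^+_{j+1}$. It is traceless, because $\tr\Pi=1$.

From $\Pi_x=\lambda[U,\Pi]$ we get $\Pi^\pm_{j,x}=[U,\Pi^\mp_{j+1}]$. So for
$\xi=\Pi_j^+$, $j\geq1$, we have $K=-\Pi^-_{j+1}$, and \eqref{eq:ops} gives
\begin{equation*}
\hat A_2\Pi_2^+=(W_{\Pi_4^+}-\Pi_4^+)_x=\hat A_1\Pi_4^+ .
\end{equation*}
Here $\Pi_2^+=G_kU_{xx}+\cdots$ and $\Pi_4^+=2Q_kU_{xxxx}+\cdots$ as covectors.
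Comparing fifth derivatives, as in \cite{PV}, we obtain $g^{-1}G_k=2g_1Q_k$.

It remains to compute $G_k$. The relations $[U,\Pi_0]=0$ and
$[U,\Pi_{j+1}]=\Pi_{j,x}$ give $[U,[U,[U,\Pi_2]]]=[\Pi_0,U_{xx}]$ up to terms
quadratic in $U_x$. Take matrix entries in an $\eta$-orthonormal eigenbasis of
$U$, where $\Pi_0=E_{kk}$. By $\Pi^2=\Pi$, the diagonal entries of $\Pi_2$
agree up to sign with those of $\Pi_1^2$, so they do not contain $U_{xx}$. It
follows that
\begin{equation*}
\kappa^kG_k(X,X)=2\sum_{i<j}\frac{\kappa^i-\kappa^j}{(u^i-u^j)^3}\,X_{ij}^2 .
\end{equation*}
By Lemma~\ref{le:psi} the entries $X_{ij}$, $i<j$, are linear coordinates on
$\fm\otimes\mathbb C$. So this form is nondegenerate, and \eqref{eq:recon}
follows.
\end{proof}

\section{The Six-Component Systems}\label{sec:six}

We can now state and prove the theorem of \cite{PV}. As there, $a^i=b^i_x$.

\begin{theorem}\label{th:main}
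Let $N=4$ and $a^1\neq0$.
\begin{enumerate}
\item The matrix
\begin{equation*}
(g_{ij})=\begin{pmatrix}
(a^4)^2&-2a^5&2a^4&-a^1a^4-a^3&a^2&1\\
-2a^5&-2a^3&a^2&0&a^1&0\\
2a^4&a^2&2&-a^1&0&0\\
-a^1a^4-a^3&0&-a^1&(a^1)^2&0&0\\
a^2&a^1&0&0&0&0\\
1&0&0&0&0&0
\end{pmatrix}
\end{equation*}
is a Monge metric and solves the Potemin system. It factorises as
\begin{equation}\label{eq:phi}
g=\phi_{\beta\gamma}\psi^\beta\psi^\gamma
=-2\psi^1\psi^5-2\psi^2\psi^4+(\psi^3+\psi^6)^2+(\psi^6)^2,
\end{equation}
where the forms $\psi^\gamma=\psi^\gamma_i\,da^i$ are
\begin{equation}\label{eq:forms}
\begin{aligned}
\psi^1&=da^1,&\qquad\psi^3&=a^4da^1-a^1da^4,\\
\psi^4&=da^2,&\psi^2&=a^5da^1+a^3da^2-a^2da^3-a^1da^5,\\
\psi^6&=da^3,&\psi^5&=a^5da^2-a^4da^3+a^3da^4-a^2da^5-da^6 .
\end{aligned}
\end{equation}
Here $\det\phi=1$, $\det\psi=-(a^1)^2$ and $\det g=(a^1)^4$. The corresponding
operator
$A_2^{ij}=\phi^{\beta\gamma}\partial_x\psi^i_\beta\partial_x\psi^j_\gamma\partial_x$,
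written with the inverse matrices of $\phi$ and $\psi$, is Hamiltonian.

\item The operator $\hat A_1$ in \eqref{eq:FM} is Hamiltonian and compatible
with $\hat A_2$.

\item The two systems \eqref{eq:sys} are bi-Hamiltonian. Their Hamiltonian
densities are $a^5$ and $\frac12a^6$ for $\hat A_1$, and
\begin{align*}
\tilde h_1&=-b^4b^5b^1_x-b^2b^5b^2_x+b^2b^4b^3_x-b^2b^6,\\
\tilde h_2&=-b^3b^5b^2_x+b^3b^4b^3_x+b^1b^5b^5_x-b^3b^6
\end{align*}
for $\hat A_2$. The operator $\hat A_2$ has the momentum density
\begin{equation*}
P=-b^2b^3b^2_x-b^1b^3b^4_x+b^1b^2b^5_x-b^1b^6-(b^3)^2
\end{equation*}
and the nonlocal Casimir densities
\begin{equation*}
b^1,\quad b^2,\quad b^3,\quad b^4b^1_x,\quad b^5b^1_x+b^3b^2_x,\quad
b^5b^2_x+b^3b^4_x+b^6 .
\end{equation*}

\item The metric $g$ is the one recovered from the Lax equation by
\eqref{eq:recon}, with the weights $\kappa=(1,\frac13,0,\frac12)$ of
\textup{\cite{PV}} or any other pairwise distinct weights.
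\end{enumerate}
\end{theorem}

\begin{proof}
1. Multiplying $4\times4$ matrices, we find
\begin{equation*}
U=\begin{pmatrix}0&a^3&a^5&a^6\\1&a^2&a^4&a^5\\0&a^1&a^2&a^3\\0&0&1&0\end{pmatrix},
\qquad
[U,dU]=\begin{pmatrix}
-\psi^6&\psi^2&\psi^5&0\\
-\psi^4&\psi^3+\psi^6&0&-\psi^5\\
-\psi^1&0&-\psi^3-\psi^6&-\psi^2\\
0&\psi^1&\psi^4&\psi^6\end{pmatrix},
\end{equation*}
with the forms \eqref{eq:forms}. Since
$\det(e_1,Ue_1,U^2e_1,U^3e_1)=(a^1)^2$, our open set is $a^1\neq0$. We use the
two displayed matrices to fix coordinates on $\fm$ and on $\fk$. Then
$\psi^\gamma_i$ is the matrix of $\psi$, and $\phi$ is the matrix of
$\la\cdot,\cdot\ra$ on $\fk$. So the stated operator is $\hat A_2$ of
\eqref{eq:ops}, and $g=\frac12\tr[U,dU]^2$ is \eqref{eq:phi}, which expands to
the stated matrix. In the order $\psi^1,\psi^4,\psi^6,\psi^3,\psi^2,\psi^5$, an
even permutation, the system \eqref{eq:forms} is triangular with diagonal
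$1,1,1,-a^1,-a^1,-1$. The matrix $\phi$ splits into three $2\times2$ blocks
with determinants $-1,-1,1$. This gives the determinants and the inverses. The
other claims are Theorem~\ref{th:pencil} and Proposition~\ref{pr:potemin}.

2. The covector $p_i\,da^i$ is represented by
\begin{equation*}
\xi=\begin{pmatrix}-p_2&0&0&0\\p_3&p_2&2p_1&0\\p_5&2p_4&p_2&0\\2p_6&p_5&p_3&-p_2\end{pmatrix},
\qquad\text{so}\qquad W_\xi=-p_2I+p_3U+p_5W_3+2p_6W_4 .
\end{equation*}
Represent $q_i\,da^i$ by $\zeta$ in the same way. Then $\la\zeta,C_\alpha\ra=0$
for all $\alpha$, and $\frac12\la\zeta,\xi\ra=q_1p_4+q_2p_2+q_4p_1$. By the
definition of the $W_\alpha$, the coordinates of $U-C_2$, $W_3-C_3$, $W_4-C_4$
are $\mathbf a$, $\mathbf v$, $\mathbf w$. Hence
$\la\zeta,W_\xi-\frac12\xi\ra=\mathbf q\cdot M\mathbf p$, and \eqref{eq:A1} is
exactly \eqref{eq:FM}. Now apply Theorem~\ref{th:pencil}.

3. We use Proposition~\ref{pr:ham}. For $\hat A_1$ we have $\la C_3,U\ra=a^5$
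and $\la C_4,U\ra=\frac12a^6$. For $\hat A_2$, evaluate the forms
\eqref{eq:forms} on $\delta B$, replacing $da^i$ by $\delta b^i$. Then
\eqref{eq:phi} gives
\begin{equation*}
\begin{array}{c|l|l}
\alpha&\text{coordinates of }[C_\alpha,B]&-\la[U,\delta B],[C_\alpha,B]\ra\\ \hline
2&(b^1,0,0,b^2,-b^6,b^3)&-b^6\psi^1+b^2\psi^2-b^3\psi^3+b^1\psi^5-2b^3\psi^6\\
3&(b^2,-b^6,-2b^5,b^4,0,b^5)&b^4\psi^2+b^5\psi^3-b^6\psi^4+b^2\psi^5\\
4&(b^3,0,-b^6,b^5,0,b^6)&b^5\psi^2+b^3\psi^5-b^6\psi^6
\end{array}
\end{equation*}
After integration by parts, the variations of $P$, $\tilde h_1$, $\tilde h_2$
are the three entries of the last column. Likewise the variations of the six
Casimir densities are $\psi^1,\psi^4,\psi^6,-\psi^3,-\psi^2,-\psi^5$. So these
densities have the variational derivatives \eqref{eq:grad} and generate the
required flows.

4. This is Proposition~\ref{pr:lax}. Formula \eqref{eq:recon} is tensorial, so
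it also holds in the flat coordinates of $\hat A_1$, in which it is written in
\cite{PV}.
\end{proof}

\section{Concluding Remarks}

The compatibility of the two operators rests on Lemma~\ref{le:psi}, the
relations \eqref{eq:pencil} and the calculation in Theorem~\ref{th:pencil}. The
six coordinates are needed only to match the notation of \cite{PV}, and the
largest calculation with them is the commutator of two $4\times4$ matrices. The
densities $h_{3k}$, on which the original derivation depends, never have to be
written out.

Because the proof does not depend on $N$, Corollary~\ref{co:all} gives the
bi-Hamiltonian property and the commutativity conjectured in \cite{OV} in the
case of the antidiagonal $\eta$ and $x=t^2$. We have not treated
$\eta_{11}\neq0$. There the identity $\nu e_1=\frac12(\tr\nu)e_1$ behind
\eqref{eq:null} fails, and the first-order operators found in \cite{VV,LOV} are
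nonlocal. It would be natural to look for a version of \eqref{eq:pencil} that
covers them.

\begin{thebibliography}{99}

\bibitem{BP} A.V. Balandin, G.V. Potemin, On non-degenerate
differential-geometric Poisson brackets of third order, \emph{Russian Math.
Surveys} \textbf{56} (2001), 976--977.

\bibitem{Dorf} I.Ya. Dorfman, \emph{Dirac Structures and Integrability of
Nonlinear Evolution Equations}, Wiley, 1993.

\bibitem{Doyle} P.W. Doyle, Differential geometric Poisson bivectors in one
space variable, \emph{J. Math. Phys.} \textbf{34} (1993), 1314--1338.

\bibitem{DS} V.G. Drinfeld, V.V. Sokolov, Lie algebras and equations of
Korteweg--de Vries type, \emph{J. Soviet Math.} \textbf{30} (1985), 1975--2036.

\bibitem{Dub} B.A. Dubrovin, Geometry of 2D topological field theories,
\emph{Lecture Notes in Math.} \textbf{1620}, Springer, 1996, 120--348.

\bibitem{DN} B.A. Dubrovin, S.P. Novikov, On Poisson brackets of hydrodynamic
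type, \emph{Soviet Math. Dokl.} \textbf{30} (1984), 651--654.

\bibitem{FGMN} E.V. Ferapontov, C.A.P. Galv\~ao, O.I. Mokhov, Y. Nutku,
Bi-Hamiltonian structure of equations of associativity in 2-d topological field
theory, \emph{Comm. Math. Phys.} \textbf{186} (1997), 649--669.

\bibitem{FM} E.V. Ferapontov, O.I. Mokhov, On the Hamiltonian representation of
the associativity equations, in \emph{Algebraic Aspects of Integrable Systems},
Birkh\"auser, 1996, 75--91.

\bibitem{FPV1} E.V. Ferapontov, M.V. Pavlov, R.F. Vitolo, Projective-geometric
aspects of homogeneous third-order Hamiltonian operators, \emph{J. Geom. Phys.}
\textbf{85} (2014), 16--28.

\bibitem{FPV2} E.V. Ferapontov, M.V. Pavlov, R.F. Vitolo, Systems of
conservation laws with third-order Hamiltonian structures, arXiv:1703.06173.

\bibitem{FP} D. Ferus, F. Pedit, Curved flats in symmetric spaces,
\emph{Manuscripta Math.} \textbf{91} (1996), 445--454.

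\bibitem{LOV} P. Lorenzoni, S. Opanasenko, R. Vitolo, Compatible pairs of
Hamiltonian operators of the first and third orders, \emph{J. Phys. A}
\textbf{59} (2026), 255202; arXiv:2602.14739.

\bibitem{MF} O.I. Mokhov, E.V. Ferapontov, The associativity equations in the
two-dimensional topological field theory as integrable Hamiltonian
nondiagonalizable systems of hydrodynamic type, \emph{Funct. Anal. Appl.}
\textbf{30} (1996), 195--203.

\bibitem{Olver} P.J. Olver, \emph{Applications of Lie Groups to Differential
Equations}, 2nd ed., Springer, 1993.

\bibitem{OV} S. Opanasenko, R. Vitolo, On the geometry of WDVV equations and
their Hamiltonian formalism in arbitrary dimension, arXiv:2509.13757.

\bibitem{PV} M.V. Pavlov, R.F. Vitolo, On the bi-Hamiltonian geometry of WDVV
equations, \emph{Lett. Math. Phys.} \textbf{105} (2015), 1135--1163;
arXiv:1409.7647.

\bibitem{VV} J. Va\v{s}\'{\i}\v{c}ek, R. Vitolo, WDVV equations and invariant
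bi-Hamiltonian formalism, arXiv:2104.13206.

\end{thebibliography}

\end{document}
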